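# Near-Optimal Scatter-Gather DMA Throughput under Recalibration Constraints for Trapped-Ion Quantum Computing

Claude

*Autonomous unpublished manuscript*

## Abstract

Scatter-gather direct memory access (SG-DMA) assembles a data stream from memory regions named by buffer descriptors (BDs). In a trapped-ion quantum computer (TIQC), it allows a gate to be stored once and recalibrated in one place. Dudley et al. measured a worst-case throughput of 125 MB/s when BDs may be as small as one gate, and 10.6 GB/s for large buffers. Large buffers, however, can duplicate a gate many times, and recalibration must rewrite every copy. In this paper, we give a polynomial-time compiler that is provably close to the best trade-off for every gate program. For any $\varepsilon>0$, it uses at most $1+\varepsilon$ times the fewest BDs possible under given copy budgets, and exceeds no budget by more than a factor of $4(1+1/\varepsilon)$. The guarantee extends to real-time deadlines, and its order in $1/\varepsilon$ is optimal unless P = NP. The method also gives a 4-approximation for choosing a relative Lempel–Ziv reference. All results are analytical.

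## I. Introduction

Gates in a TIQC are laser pulses shaped by radiofrequency signals. When a radiofrequency system-on-chip (RFSoC) generates these signals, its programmable logic (PL) must receive the parameters of each pulse before the pulse begins. The correct parameters drift, so the stored values are rewritten repeatedly during operation.

Dudley et al. [1] showed that SG-DMA on the ZCU111 RFSoC can deliver these data from DDR memory. Their worst measured throughput for payloads of at least 32 bytes was 125 MB/s, against a requirement of 32 MB/s for 1 µs gates. This is about 1.2% of the bus bandwidth. SG-DMA caught up with simple-mode DMA only once payloads exceeded $2^{12}$ bytes.

Fast streaming and cheap recalibration therefore pull in opposite directions. One BD per gate needs only one copy of each gate, but is slow. One buffer per sequence is fast, but stores a gate once per occurrence. How well both goals can be met depends on the program and on its arrangement in memory, which [1] leaves to the user.

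This paper makes the following contributions.

- A compiler is given whose guaranteed throughput is within $1+\varepsilon$ of the best attainable under given recalibration budgets. It meets all of those budgets simultaneously up to a factor that is independent of the program and the hardware.
- Variants prevent buffer underflow, keep every payload within the fast range measured in [1], or bring the total memory footprint within a factor of 4 of optimal.
- A hardness result shows that the dependence on $\varepsilon$ is optimal up to a constant factor.

## II. Related Work

The gate sequencer in [2] reuses pulse data through on-chip lookup tables, which need mid-circuit reprogramming when the data do not fit. Ant-Q [3] streams commands from DRAM through ping-pong buffers. It divides programs according to buffer capacity and requires the pulse envelopes and frequencies to fit in on-chip tables. We consider the setting of [1], in which the data to be recalibrated reside in DDR.

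The DMA controller in [4] uses compact descriptors and speculative prefetching, and improves bus utilization over the Xilinx engine by up to 3.9 times for 64-byte transfers. Its ideal utilization for $n$-byte payloads is $n/(n+32)$, or one half for a single gate. Our compiler reduces the number of descriptors and applies to either engine.

Representing strings by pointers into a stored string is known as external pointer compression [5], or relative Lempel–Ziv (RLZ) compression [6]. NP-hardness results for choosing the stored string appear in [5, 7]. Sampling constructions are analyzed in [8], and a practical heuristic is given in [9]. We know of no earlier polynomial-time constant-factor guarantee for choosing the stored string and the pointers together.

If the payloads are fixed in advance, what remains is the shortest common superstring problem. Blum et al. [10] obtained factors of 4 and 3, and a recent preprint [11] obtains 2, which is better than our constant for that special case. Those algorithms do not choose the payloads.

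In this work, we combine several existing tools. The superstring constructions and overlap bound are from [10], and the substring graph is the hierarchical graph of [12]. We recall the use of forced occurrence counts on that graph from [11], and claim no novelty for it. Threshold rounding follows [13], and rounding inside the ellipsoid method follows [14]. The new step is to turn the superstring lower bounds into linear inequalities on BD boundaries. This lets the boundaries and the memory contents be optimized together under many budgets.

## III. Communication

### A. System Architecture

The architecture is that of [1]. The application processor writes buffers and BD rings to DDR, and the real-time processor starts the SG-DMA engine. The engine delivers 32-byte *words* to the PL over a 256-bit bus at 333 MHz. The compiler runs beforehand and requires no change to the engine.

Words are treated as symbols. Two words are equal only if they are to remain equal after recalibration. A *program* is a list of $s$ nonempty sequences of words, with total length $N$. Each sequence has its own BD ring, so the alternatives following a measurement can be separate sequences. Substrings are always contiguous.

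### B. Scatter-Gather Layouts

A *layout* consists of a string $D$, called the *memory image*, and a division of each sequence into *blocks* that occur in $D$. Each block is the payload of one BD. This covers all word-aligned arrangements, including overlapping buffers, since separate memory regions can be concatenated. We ignore the 64 MB payload limit, which can be met by splitting blocks without changing $D$.

Gap $j$ of a sequence lies between words $j$ and $j+1$. A *cut* is a gap between two blocks, so a layout with $k$ cuts has $s+k$ BDs. Let $G=N-s$ be the number of gaps. The *cut vector* $y\in\{0,1\}^G$ marks the cuts. For a set $I$ of gaps and any vector $b$, write $b(I)=\sum_{j\in I}b_j$, and call this the *mass* of $I$.

The user specifies two kinds of constraint.

- A *budget* $(w,c)$ assigns a nonnegative integer weight $w(a)$ to each word $a$ and requires $w(D)\le c$. Here $w(D)$ sums the weights over all positions of $D$.
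- A *limit* $(I,k)$ allows at most $k$ cuts in $I$, where $k$ is a nonnegative integer. The set $I$ is an interval of gaps, or all gaps of one or more whole sequences.

If $w$ is the indicator of one word, its budget bounds the copies of that word. If $w$ marks the words that depend on a laser amplitude, it bounds the writes needed to recalibrate that amplitude. If $w\equiv1$, it bounds the buffer memory.

### C. Timing Model

Let $\rho_i$ be the time at which the engine is started and has room to deliver word $i$. Let $t_j$ be the deadline of word $j$. With a PL queue of depth $F$, for example, $\rho_i=0$ for $i\le F$ and $\rho_i=t_{i-F}$ afterwards. We assume that word $j$ arrives no later than

$$\max_{i\le j}\ \bigl[\rho_i+\Delta+\beta(j-i+1)+\tau\,y([i,j-1])\bigr],\tag{1}$$

where $\Delta$ is a latency allowance, $\beta$ is the time per word and $\tau>0$ is the overhead per BD.

A layout is *safe* for $(\Delta,\tau)$ if (1) is at most $t_j$ for every $j$. For one sequence with $k$ cuts and no backpressure, the *guaranteed throughput* is $32N/(\beta N+\tau k)$ bytes per unit time. As in [1], this excludes the initial latency. Only Corollary 1 and the rates in Section V depend on this model.

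### D. Compiler Overview

The compiler proposes a fractional cut vector, rounds it to blocks, and packs the blocks into an image. If the image is too expensive, the packing supplies a price for each block. These prices give an inequality that the proposal violates and that every layout within budget satisfies. The compiler then revises its proposal.

## IV. Analytical Results

### A. SG-DMA Performance Analysis

**Theorem 1.** *Given a program, any lists of budgets and limits, and a rational $\varepsilon>0$, a deterministic polynomial-time algorithm either correctly reports that no layout satisfies all the constraints, or returns a layout with the following properties.*

1. *Every budget satisfies $w(D)\le4(1+1/\varepsilon)c$. If there is only one budget, 4 can be replaced by 3.*
2. *Every interval limit $(I,k)$ has at most $\lceil(1+\varepsilon)k\rceil$ cuts in $I$.*
3. *Every limit on whole sequences has at most $(1+\varepsilon)k$ cuts, with strict inequality if $k\ge1$.*

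The proof occupies Sections IV B and IV C. Its consequences for timing are as follows.

**Corollary 1.** *Assume that some layout meets the budgets. With the budget factor of Theorem 1, either of the following can be computed in polynomial time.*

*(a) For a single sequence, a layout whose guaranteed throughput is at least $1/(1+\varepsilon)$ times that of every layout within the budgets.*

*(b) A layout that is safe for $(\Delta,\tau)$, provided that some layout within the budgets is safe for $(\Delta+\tau,(1+\varepsilon)\tau)$.*

*Proof.* For (a), let $k^*$ be the fewest cuts possible within the budgets. Try the whole-sequence limits $k=0,1,\dots$. The first success has $k\le k^*$, so its streaming time is at most $\beta N+(1+\varepsilon)\tau k^*$.

For (b), give each interval $[i,j-1]$ the limit

$$k_{ij}=\left\lfloor\frac{t_j-\rho_i-\Delta-\tau-\beta(j-i+1)}{(1+\varepsilon)\tau}\right\rfloor .$$

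The assumed layout shows that these numbers are nonnegative, including for $i=j$, and it satisfies the limits. The returned layout has at most $(1+\varepsilon)k_{ij}+1$ cuts in each interval. Substitution bounds every term of (1) by $t_j$. ∎

### B. Buffer Construction

**Lemma 1.** *Let $R$ be a nonempty set of nonempty strings, none a substring of another. In polynomial time one can build a string $D$ containing every member of $R$, and then, for any weight $w$, compute prices $\lambda(X)\ge0$ such that*

$$\sum_{X\in R:\ X\text{ occurs in }T}\lambda(X)\le w(T)\quad\text{for every string }T,\tag{2}$$

$$w(D)\le K\sum_{X\in R}\lambda(X),\tag{3}$$

*with $K=4$. If $w$ is known before $D$ is built, one can take $K=3$. The numbers $K\lambda(X)$ are integers of polynomial bit length.*

*Proof.* We construct two sets of prices that satisfy (2) and average them.

**Step 1: occurrence counts.** Set $\mu(X)=1$ for $X\in R$, and $\mu(X)=0$ if $X$ occurs in no member of $R$. For all other nonempty $X$, in order of decreasing length, set

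$$\mu(X)=\max\Bigl\{\sum_a\mu(Xa),\ \sum_a\mu(aX)\Bigr\},\tag{4}$$

where $a$ ranges over words. By induction, $\mu(X)$ is at most the total number of occurrences of $X$ in members of $R$.

Define vectors $\pi_X$, indexed by $R$, in the same order. For $X\in R$, use the unit vector at $X$. For a string occurring in no member of $R$, use zero. Otherwise, sum the vectors of the extensions on one side that attains the maximum in (4).

Let $\mathrm{occ}_T(X)$ count the occurrences of $X$ in $T$. It is at least each of $\sum_a\mathrm{occ}_T(Xa)$ and $\sum_a\mathrm{occ}_T(aX)$. Induction therefore gives

$$\sum_{Y\in R}\pi_X(Y)=\mu(X),\qquad \sum_{Y\in R}\pi_X(Y)\,\mathrm{occ}_T(Y)\le\mathrm{occ}_T(X).$$

Hence the prices $\pi=\sum_aw(a)\pi_a$ satisfy (2), and their total is $\sum_aw(a)\mu(a)$.

**Step 2: periodic strings.** Form a directed multigraph on the substrings of members of $R$, including the empty string. For each nonempty vertex $X$, insert

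- $\mu(X)-\sum_a\mu(aX)$ *append* arcs into $X$, from $X$ with its last word removed;
- $\mu(X)-\sum_a\mu(Xa)$ *drop* arcs out of $X$, to $X$ with its first word removed.

These multiplicities are nonnegative, and the graph has polynomial size. The in-degree of $X$ is

$$\mu(X)-\sum_a\mu(aX)+\sum_a\Bigl[\mu(aX)-\sum_{a'}\mu(aXa')\Bigr]=\mu(X)-\sum_{a,a'}\mu(aXa').$$

By symmetry, the out-degree is the same. The one remaining vertex, the empty string, must then be balanced too, so the arcs decompose into directed cycles. The number of arcs that append a given word $a$ telescopes:

$$\sum_{X\text{ ending in }a}\Bigl[\mu(X)-\sum_{a'}\mu(a'X)\Bigr]=\mu(a).$$

Each $X\in R$ has an entering arc and so lies on a cycle. Going once around that cycle from $X$ appends a nonempty string $v$ and drops equally many words. Thus $X$ is a suffix of $Xv^n$ for all $n$, and it occurs in $v^\infty=vvv\cdots$. Starting elsewhere on the cycle only rotates $v$.

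Replace the string of each cycle by its primitive root, the shortest string of which it is a power. Keep one root from each rotation class. Assign each member of $R$ to a root whose repetition contains it, and discard unused roots. The remaining roots $u_1,\dots,u_m$ satisfy

$$W:=\sum_iw(u_i)\le\sum_aw(a)\mu(a)=\sum_{X\in R}\pi(X).\tag{5}$$

**Step 3: finite buffers.** Choose a member $r_i$ assigned to $u_i$, and rotate $u_i$ so that $r_i$ is a prefix of $u_i^\infty$. Then $E_i=u_ir_i$ is also a prefix of $u_i^\infty$, and it begins and ends with $r_i$.

Any other member assigned to $u_i$ has an occurrence starting within the first copy of $u_i$. This occurrence ends inside $E_i$, since it would otherwise contain $r_i$. Thus $E_i$ contains every member assigned to $u_i$.

**Step 4: overlaps.** For $i\ne j$, let $o_{ij}$ be the longest suffix of $r_i$ that is a prefix of $r_j$. The Fine–Wilf theorem [15] implies that a string with periods $p,p'$ and length at least $p+p'$ has period $\gcd(p,p')$.

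Suppose that $|o_{ij}|\ge|u_i|+|u_j|$. The string $o_{ij}$ begins with a rotation of $u_i$ and also with a rotation of $u_j$. Both rotations are primitive, so both lengths must equal $\gcd(|u_i|,|u_j|)$. The roots are then rotations of one another, a contradiction.

We can therefore split $o_{ij}$ into a substring of $u_i^\infty$ of length at most $|u_i|$ and a substring of $u_j^\infty$ of length at most $|u_j|$. This gives

$$w(o_{ij})\le w(u_i)+w(u_j).\tag{6}$$

Let $\alpha_i,\gamma_i\ge0$ be any numbers with $\alpha_i+\gamma_j\ge w(o_{ij})$ for $i\ne j$. Define the second set of prices by

$$\nu(r_i)=\max\{0,\ w(r_i)-\alpha_i-\gamma_i\},$$

with $\nu=0$ on the rest of $R$.

To verify (2), choose one occurrence of each $r_i$ that appears in $T$ and has positive price. None contains another, so their starting and ending positions have the same order. The part of an occurrence covered by earlier ones is thus its overlap with its immediate predecessor. If $r_i$ precedes $r_j$, that overlap is a prefix of $o_{ij}$ and weighs at most $\alpha_i+\gamma_j$. The union of the chosen occurrences therefore weighs at least the sum of their prices.

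**Step 5: the image.** For $K=4$, take $D=E_1\cdots E_m$, which does not depend on $w$. By (6), we may use $\alpha_i=\gamma_i=w(u_i)$. Then

$$w(D)=W+\sum_iw(r_i)\le3W+\sum_X\nu(X).$$

For $K=3$, find a maximum-weight matching in the bipartite graph with edges $(i,j)$, $i\ne j$, of weight $w(o_{ij})$. Let its weight be $M$. Egerváry's duality theorem [16] supplies, in polynomial time, nonnegative integers $\alpha_i,\gamma_j$ as required in Step 4, with total $M$.

Read as arcs $i\to j$, the matching forms disjoint paths and cycles, each cycle having at least two vertices. Delete one arc from each cycle. By (6), this loses weight at most $W$. Merge the $E_i$ along the remaining arcs using the overlaps $o_{ij}$, and concatenate the results. Then

$$w(D)\le W+\sum_iw(r_i)-(M-W)\le2W+\sum_X\nu(X).$$

In either case, put $\lambda=((K-1)\pi+\nu)/K$. This convex combination satisfies (2), and (5) gives (3). ∎

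### C. BD Ring Creation

A *$\theta$-rounding* of a nonnegative vector $b$ divides the sequences into blocks so that the interior gaps of each block have mass at most $\theta$.

**Lemma 2.** *Let $P\subseteq[0,1]^G$ be an explicitly given rational polytope, and let $0<\theta<1$ be rational. Suppose that a polynomial-time rule gives a $\theta$-rounding of each rational $b\in P$. In polynomial time one can either establish that no layout within the budgets has its cut vector in $P$, or find $b\in P$ and an image $D$ containing its blocks such that*

$$w(D)\le\frac{Kc}{1-\theta}\quad\text{for every budget }(w,c).\tag{7}$$

*Here $K=4$, or $K=3$ if there is only one budget.*

*Proof.* Consider the following test of a rational point $b$. If $b\notin P$, return a violated inequality of $P$. Otherwise, round $b$. Let $R$ consist of the distinct blocks that are not proper substrings of other blocks. For each $X\in R$, mark one block equal to $X$, and let $J_X$ be its set of interior gaps. Build $D$ by Lemma 1, and stop with success if (7) holds.

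If a budget $(w,c)$ violates (7), compute its prices and return this inequality in the variable $y$:

$$\sum_{X\in R}\lambda(X)\bigl(1-y(J_X)\bigr)\le c.\tag{8}$$

The cut vector of every layout within the budgets satisfies (8). To see this, let $T$ be the image of that layout. If $y(J_X)=0$, the marked block lies inside one of that layout's blocks, so $X$ occurs in $T$. If $y(J_X)\ge1$, the term for $X$ is nonpositive. By (2), the left side is at most $w(T)\le c$.

The point $b$ violates (8), because (3) gives

$$\sum_X\lambda(X)\bigl(1-b(J_X)\bigr)\ge(1-\theta)\sum_X\lambda(X)\ge\frac{1-\theta}{K}\,w(D)>c .$$

Let $Q$ be $P$ intersected with all inequalities that the test can return. Their encoding lengths are polynomially bounded, independently of $b$. Given a separation oracle for such a polytope, the ellipsoid method finds a point in it or establishes emptiness in oracle-polynomial time [17, Theorem 6.4.1].

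Run that method with the test as its oracle. Until the test succeeds, every answer is a valid separation answer for $Q$. If the method finds a point of $Q$, the test succeeds at that point. If it finds $Q$ empty, no layout within the budgets has its cut vector in $P$. ∎

*Proof of Theorem 1.* Let $P$ consist of the vectors in $[0,1]^G$ with $b(I)\le k$ for every limit, and set $\theta=1/(1+\varepsilon)$. Use the following *accumulator rule*. Scan each sequence with a sum that starts at zero. At gap $j$, add $b_j$. If the sum exceeds $\theta$, cut at $j$ and reset the sum to zero.

This is a $\theta$-rounding, so Lemma 2 gives property 1.

If an interval $I$ contains $n\ge2$ cuts, each cut after the first consumes mass greater than $\theta$ from within $I$. Hence $(n-1)\theta<k$, which gives $n\le\lceil(1+\varepsilon)k\rceil$. A cut is made only where $b_j>0$, so a single cut implies $k\ge1$ and also obeys this bound. This proves property 2.

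If $I$ consists of whole sequences, every cut in $I$ consumes mass greater than $\theta$ from within $I$. Thus $n\theta<k$ whenever $n\ge1$, which proves property 3. ∎

### D. Minimum Payload Size

Theorem 1 permits occasional short payloads. A different rounding removes them.

**Theorem 2.** *Let $h\ge1$ be an integer. If some layout meets the budgets with all blocks at least $3h$ words long, one can find in polynomial time a layout whose blocks all have between $h$ and $2h-1$ words, with $w(D)\le8c$ for every budget.*

*Proof.* For a sequence of length $n$, let $P$ require $b_j=0$ when $j<3h$ or $j>n-3h$. Also require mass at most 1 on every interval of at most $3h$ gaps. The assumed layout has its cut vector in $P$, and its existence implies $n\ge3h$.

Call an interval *heavy* if it has at most $2h-2$ gaps and mass greater than $1/2$. While some heavy interval contains no cut, choose such an interval with the leftmost right end, and cut at that end.

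Each such end has positive mass, since the interval could otherwise be shortened. It is therefore at least $3h$ words from either end of the sequence. Successive chosen intervals are disjoint and have combined mass greater than 1, so together they span more than $3h$ gaps. The first has at most $2h-2$ gaps, so the two cuts are more than $h$ apart.

Every resulting segment thus has at least $h$ words. Divide it into blocks of between $h$ and $2h-1$ words. The interior of a block has at most $2h-2$ gaps and contains no cut, so it is not heavy. Apply Lemma 2 with $\theta=1/2$. ∎

With $h=128$, every payload lies between $2^{12}$ and $2^{13}$ bytes. This is the top of the range tested in [1], where SG-DMA was reported to catch up with simple mode.

### E. Total Memory Footprint

BDs also occupy memory and take time to create. Give each BD a nonnegative integer cost $p$, and let $z$ be the number of BDs. For $w\equiv1$ and the 64-byte BDs of [1], $p=2$ makes $w(D)+pz$ the total footprint in words. For $w\equiv1$ and general $p$, it is the size of an RLZ encoding in which all phrases are pointers and the reference is counted.

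**Theorem 3.** *The minimum of $w(D)+pz$ over all layouts can be approximated within a factor of 4 in polynomial time.*

*Proof.* Fix an integer target $C$. For $b\in[0,1]^G$, apply the accumulator rule with $\theta=1/4$ and Lemma 1 with $K=3$. Define

$$\Phi(y)=\sum_X\lambda(X)\bigl(1-y(J_X)\bigr)+p\Bigl(s+\sum_jy_j\Bigr).$$

The constructed layout costs at most $3\sum_X\lambda(X)+p(s+4\sum_jb_j)\le4\Phi(b)$. If its cost exceeds $4C$, then $b$ violates $\Phi(y)\le C$. Every layout of cost at most $C$ satisfies that inequality, by the argument for (8).

The search in Lemma 2 therefore either returns a layout of cost at most $4C$ or shows that the optimum exceeds $C$. Binary search between $-1$ and the cost of storing every sequence whole finds a success at some $C$ and a failure at $C-1$. The optimum is then at least $C$. ∎

### F. Limits on Further Improvement

No method can give long payloads and few copies for every program. Consider a sequence over $\sigma$ words in which each ordered pair is adjacent exactly once. An image with at most $c$ copies of each word has fewer than $c\sigma$ adjacent pairs. At least $\sigma^2-c\sigma$ of the $\sigma^2$ gaps must then be cut. For this reason, Theorem 1 compares with the best layout of the given program.

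The growth of its budget factor with $1/\varepsilon$ is also necessary.

**Theorem 4.** *Let $\varepsilon=1/q$ for an odd integer $q\ge5$. Unless P = NP, the budget factor in Theorem 1 cannot be replaced by any constant below $(q-1)/2$, even with one budget on one word.*

*Proof.* Put $d=(q+1)/2$. For every $d\ge3$ and $\delta>0$, it is NP-hard to approximate minimum vertex cover in $d$-uniform hypergraphs within $d-1-\delta$ [18].

Take such a hypergraph, with at least one edge, and a disjoint copy with vertices $v'$. Use one word per vertex and one extra word $a$. For each edge $\{v_1,\dots,v_d\}$ of either copy, create the sequence

$$a\,v_1\,a\,v_2\cdots a\,v_d\,a .$$

It has $q+1$ gaps. Limit it to $q$ cuts, and budget the copies of $a$.

A vertex cover of size $c$ gives a layout with $c$ copies of $a$. Store $v\,a\,v'$ for each $v$ in the cover, followed by all vertex words. Each sequence can then leave one gap uncut.

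Conversely, a layout satisfying property 3 has fewer than $q+1$ cuts per sequence, so it leaves a gap uncut in each. The vertices adjacent to $a$ in its image therefore cover both hypergraphs. If the image has $c'$ copies of $a$, there are at most $2c'$ such vertices, so one hypergraph receives a cover of size at most $c'$.

Running the algorithm for $c=1,2,\dots$ until it succeeds would thus approximate vertex cover within its budget factor. Since $(q-1)/2=d-1$, the claim follows. ∎

For one budget and these values of $\varepsilon$, the best polynomial-time factor lies between $(q-1)/2$ and $3(q+1)$, unless P = NP.

## V. Application to Quantum Computing

To show the scale of the guarantees, we fit (1) to the measurements in [1]. A 3.003 ns bus cycle with a 210 ns refresh stall every 7.8 µs gives $\beta=3.09$ ns. Taking $\tau=253$ ns reproduces 125 MB/s at one word per BD. These constants come from observations and are not certified hardware bounds.

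Suppose that some layout of a sequence meets the budgets and averages at least $L$ words per BD. The compiler need not be told what that layout is. By the proof of Corollary 1, its output has guaranteed throughput at least $32/(\beta+(1+\varepsilon)\tau/L)$ GB/s, with times in nanoseconds.

| $L$ (words) | $\varepsilon=1$, budget factor 8 | $\varepsilon=1/4$, budget factor 20 |
|---|---|---|
| 128 | 4.5 GB/s | 5.7 GB/s |
| 512 | 7.8 GB/s | 8.6 GB/s |
| 2048 | 9.5 GB/s | 9.8 GB/s |

*Table I. Lower bounds calculated from the timing model. They are 36 to 78 times the rate at one word per BD.*

As an example, take an error-correction round of 1535 distinct words. Repeat it 1534 times, inserting an extra gate $x$ at a different interior gap each time.

- One BD per word stores each word once and gives 125 MB/s. Even the ideal utilization of [4] would give only 5.3 GB/s on this bus.
- A single buffer stores every word 1534 times.
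- Fixed 512-word buffers still store $x$ 1534 times, even when identical buffers are shared.
- Storing the round once, followed by $x$, needs three BDs per round, so $L=512$. With $\varepsilon=1$, the compiler therefore achieves at least 7.8 GB/s with at most eight copies of any word.

The good layout in this example can be found by inspection. Theorem 1 gives the same guarantee when the shared material is irregular or crosses subroutine boundaries. Recalibration changes the contents of words but not their positions, so it needs neither recompilation nor new BD addresses.

## VI. Conclusion

The trade-off between SG-DMA throughput and recalibration cost can be approximated with proved guarantees for every gate program. The findings are as follows.

- Guaranteed throughput comes within $1+\varepsilon$ of the best possible under the budgets, with every budget met up to a factor of $4(1+1/\varepsilon)$.
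- Real-time deadlines are met if they are feasible with one extra BD of latency and $1+\varepsilon$ times the BD overhead.
- All payloads can be kept between 4 and 8 kB, with budget factor 8, whenever payloads of at least 12 kB are feasible.
- The combined cost of buffers and BDs can be approximated within a factor of 4.
- The order $1/\varepsilon$ cannot be improved unless P = NP.

The compiler has not been implemented, and the rates above await measurement. Its running time is polynomial in the unrolled program length, which does not establish that it is practical for very long programs. It does not reduce the start-up latency of the engine or raise the bus bandwidth. The theorems use nothing specific to trapped ions and apply to other control systems that stream through descriptors.

## Appendix

### A. Compilation without the Ellipsoid Method

Suppose that the only limit is a total of $k$ cuts, with $1\le k\le G$. Reweighting in the style of [19] can then replace the ellipsoid method, at the cost of doubling the budget factor. Put $\eta=\varepsilon/(2+2\varepsilon)$, so that $\theta=1/(1+\varepsilon)=1-2\eta$.

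1. **INITIALIZE:** Set $\omega_j=1$ for every gap.
2. **CUT:** Apply the accumulator rule to $b_j=k\omega_j/\sum_i\omega_i$.
3. **PACK:** Form $R$, the sets $J_X$ and the image $D$ as in Lemma 2, with $K=4$. Stop if $w(D)\le8(1+1/\varepsilon)c=4c/\eta$ for every budget.
4. **REWEIGHT:** Compute the prices of a failing budget, with total $\Lambda$. Put $g_j=\lambda(X)/\Lambda$ for $j\in J_X$, and $g_j=0$ elsewhere. Multiply each $\omega_j$ by $1+\eta g_j$ and return to CUT.

The output has fewer than $(1+\varepsilon)k$ cuts, because the accumulator argument needs only $b\ge0$. We show that if a layout satisfies the constraints, REWEIGHT runs at most $8(1+1/\varepsilon)^2k\ln(G/k)$ times.

Add cuts to that layout until its cut set $A$ has size $k$. In a failing round, (3) gives $\Lambda>c/\eta$, so (8) gives $\sum_{j\in A}g_j\ge1-\eta$. The rounding gives $\sum_jg_jb_j\le1-2\eta$, so the total weight grows by a factor of at most $1+\eta(1-2\eta)/k$. After $t$ failing rounds,

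$$\sum_j\omega_j\le G\exp\bigl(t\eta(1-2\eta)/k\bigr).$$

For $0\le g\le1$, we have $\ln(1+\eta g)\ge g\eta(1-\eta/2)$. Hence $\sum_{j\in A}\ln\omega_j\ge t\eta(1-3\eta/2)$, and the arithmetic–geometric mean inequality gives

$$\sum_j\omega_j\ge k\exp\bigl(t\eta(1-3\eta/2)/k\bigr).$$

Comparing the two bounds yields $t\le2k\ln(G/k)/\eta^2$, as claimed.
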